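\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Br}{Br}

\title[A short proof of restriction for negative curvature]{A short proof of restriction estimates for surfaces with negative curvature in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

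\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo, Liu and Xi that the extension operator of a smooth, negatively curved surface in $\R^3$ maps $L^q$ to $L^p$ when $p>\frac{22}{7}$ and $q'<\frac p2$. The main step is a weighted form of bilinear refined decoupling, proved using only Fourier supports and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=[-1,1]^2$ and let $\mathcal S=\{(\xi,h(\xi)):\xi\in\Omega\}$ be the graph of a smooth function $h$. Its extension operator is
\[
E_hf(x,t)=\int e^{i(x\cdot\xi+th(\xi))}f(\xi)\,d\xi,\qquad (x,t)\in\R^2\times\R,
\]
acting on functions supported in $\Omega$. The following conjecture is due to Stein.

\begin{conjecture}
If the Gaussian curvature of $\mathcal S$ never vanishes, then $E_h$ is bounded from $L^q(\Omega)$ to $L^p(\R^3)$ whenever $p>3$ and $q'\le\frac p2$.
\end{conjecture}

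For positive curvature, the bilinear method \cite{Wolff,Tao03} reached $p>\frac{10}3$ and polynomial partitioning \cite{Guth16} reached $p>\frac{13}4$. Wang and Wu \cite{WW} obtained $p=q>\frac{22}7$ from refined decoupling \cite{GIOW} and a two-ends incidence estimate, and Gao, Wu and Xi \cite{GWX} treated $q'<\frac p2$. A recent preprint \cite{OAI}, which we do not use, announces all $p=q>3$ for positively curved surfaces.

A negatively curved surface can contain lines, and then linear refined decoupling fails. For the hyperbolic paraboloid, the exponent $\frac{10}3$ is due to Lee \cite{Lee} and Vargas \cite{Vargas}, and $\frac{13}4$ to Cho and Lee \cite{CL}; see also \cite{Kim,Stovall}. Buschenhenke, M\"uller and Vargas \cite{BMV} and Guo and Oh \cite{GO} reached $\frac{13}4$ for all smooth negatively curved surfaces. Demeter and Wu \cite{DW} found a bilinear substitute for refined decoupling and proved $p=q>\frac{22}7$ for the hyperbolic paraboloid. Guo, Liu and Xi \cite{GLX} then proved the theorem below. Craig and Stovall \cite{CS} use it as an input to reach the line $q'=\frac p2$ under a finite type hypothesis.

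\begin{theorem}[\cite{GLX}]\label{thm main}
Let $h$ be smooth with $\det\nabla^2h<0$ on $\Omega$. If $p>\frac{22}7$ and $q'<\frac p2$, then
\[
\|E_hf\|_{L^p(\R^3)}\le C_{h,p,q}\|f\|_{L^q(\Omega)}.
\]
\end{theorem}

Our purpose is to give a simpler proof. We quote two results, the $\eps$-removal lemma (Lemma \ref{lem removal}) and the two-ends hairbrush estimate (Lemma \ref{lem hairbrush}). Neither depends on the sign of the curvature, and \cite{GLX} quotes both as well. No decoupling theorem is assumed. We keep the general plan of \cite{WW,DW,GLX} and change each of its three main steps.

The first change concerns decoupling. We divide by a square function instead of counting the tubes through a ball. In $\int|F_1|^2|F_2|^2$, the only frequency differences that contribute are nearly parallel to the intersection of the two tangent planes. A Whitney decomposition sorts these differences into pairs of thin rectangles, and for each such pair the same statement holds with the conjugate direction. The result is one recursion, alternating between two fixed directions. It replaces the rescalings, nested broad--narrow dichotomies and pigeonholing in the proofs of bilinear refined decoupling in \cite{DW,GLX}.

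The second change concerns the geometry. With a min--max definition of the broad function, we need to find only one transverse pair of caps, not a large pairwise transverse family. Our narrow sets have a fixed width, so compactness reduces this task to an exact statement about finitely many points.

Finally, we carry out the two-ends reduction for weighted tubes, apart from the Fourier analysis. The two-ends part of the broad estimate then follows from one application of H\"older's inequality, and no pigeonholing of wave packets is needed.

Several ideas are borrowed. Orthogonality across the intersection of tangent planes, and its repeated use, are the basis of \cite{DW}. The transversality condition is Lee's \cite{Lee}. The polynomial reduction and the rescaling of bad strips follow \cite{GO,GLX}; null directions in the gradient plane and B\'ezout's theorem are also used in \cite{GLX}. The broad--narrow method is from \cite{BG}, the min--max broad function from \cite{Guth18}, and the mixed norm of Section \ref{sec reduction} is used as in \cite{Kim}. The two-ends induction is that of \cite{WW}, which goes back to \cite{Wolff,Tao03}. Whitney decompositions of this kind appear in \cite{TVV}, and splitting $|F|^2$ by frequency is in the spirit of the high--low method \cite{GMW}. For another weighted formulation of refined decoupling, see \cite{CLPY}.

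\subsection*{Notation}
We put $p_0=\frac{22}7$ and $S_R=\R^2\times[0,R]$. Multiplying $f$ by $e^{it_0h}$ translates $E_hf$ in $t$, so estimates on $S_R$ also hold on its translates. The rotation of $u\in\R^2$ by a right angle is $u^\perp$. Implicit constants may depend on the degree $D$ fixed below and on the other parameters indicated, but never on the scales $R,r,L$. A constant $C$ in an exponent is absolute.

\section{Standard reduction}\label{sec reduction}

Fix an integer $D\ge2$ and let $H_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\cH$ be the compact set of real polynomials $h$ of degree at most $D$ such that
\[
h(0)=0,\qquad\nabla h(0)=0,\qquad\|\nabla^2h-H_0\|\le\tfrac1{10}\ \text{ on }3\Omega.
\]
Write $\|f\|_*=\|f\|_2^{8/11}\|f\|_\infty^{3/11}$. Let $\cA(R)$ be the least constant such that
\[
\|E_hf\|_{L^{p_0}(S_R)}\le\cA(R)\|f\|_*
\]
for all $h\in\cH$ and all bounded $f$ supported in $\Omega$. It is nondecreasing in $R$. It is finite because, by Plancherel's theorem in $x$, every $f$ supported in $3\Omega$ satisfies
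\begin{equation}\label{eq trivial}
\int_{S_R}|E_hf|^{p_0}\lesssim R\|f\|_2^2\|f\|_1^{8/7}\lesssim R\|f\|_2^{p_0}.
\end{equation}
Sections \ref{sec geometry}--\ref{sec restriction} prove the following local estimate.

\begin{theorem}\label{thm local}
For every $\eps>0$ we have $\cA(R)\lesssim_{D,\eps}R^\eps$ for $R\ge1$.
\end{theorem}

Given a point $\xi_0$, an invertible matrix $M$ and a number $a>0$, set
\[
\tilde f(\zeta)=f(\xi_0+M\zeta),\qquad
\tilde h(\zeta)=a^{-1}\bigl(h(\xi_0+M\zeta)-h(\xi_0)-\nabla h(\xi_0)\cdot M\zeta\bigr).
\]
Then $|E_hf(x,t)|=|\det M|\,|E_{\tilde h}\tilde f(M^{\mathsf T}(x+t\nabla h(\xi_0)),at)|$. Since $p_0-1-\frac87=1$, this gives
\begin{equation}\label{eq rescale}
\frac{\|E_hf\|_{L^{p_0}(S_R)}}{\|f\|_*}
=\Bigl(\frac{|\det M|}{a}\Bigr)^{1/p_0}
\frac{\|E_{\tilde h}\tilde f\|_{L^{p_0}(S_{aR})}}{\|\tilde f\|_*}.
\end{equation}

\begin{lemma}\label{lem normalize}
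Let $h$ be a real polynomial of degree at most $D$ with coefficients bounded by $\Lambda$. If $f$ is supported in $\{\xi:|\xi|\le\Lambda,\ \det\nabla^2h(\xi)\le-1/\Lambda\}$, then $\|E_hf\|_{L^{p_0}(S_R)}\lesssim_{\Lambda}\cA(R)\|f\|_*$.
\end{lemma}

\begin{proof}
For $\xi_0$ in this set, choose $M_0$ with $M_0^{\mathsf T}\nabla^2h(\xi_0)M_0=H_0$ and $\|M_0^{\pm1}\|\lesssim_\Lambda1$. Take $M=cM_0$ and $a=c^2$. If $c=c(D,\Lambda)<1$ is small, then $\tilde h\in\cH$. The set is covered by $O_\Lambda(1)$ parallelograms $\xi_0+M\Omega$. Split $f$ accordingly and apply \eqref{eq rescale}.
\end{proof}

\begin{lemma}[{\cite{Tao99}, \cite[Theorem 5.3]{Kim}}]\label{lem removal}
Let $h$ be smooth with $\det\nabla^2h\ne0$ on $\Omega$, and let $2\le q_0\le p_0$. Suppose that $\|E_hf\|_{L^{p_0}(B_R)}\le C_\eps R^\eps\|f\|_{L^{q_0}(\Omega)}$ for every $\eps>0$ and every ball $B_R$ of radius $R\ge1$. Then $E_h$ is bounded from $L^{q_0}(\Omega)$ to $L^{p}(\R^3)$ for all $p>p_0$.
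\end{lemma}

\begin{proof}[Proof that Theorem \ref{thm local} implies Theorem \ref{thm main}]
Let $R$ be large, and split $\Omega$ into $O(R^{2/(D+1)})$ squares of side at most $R^{-1/(D+1)}$. On each square, the Taylor polynomial $P$ of $h$ of degree $D$ satisfies $|h-P|\lesssim_h R^{-1}$ and the hypotheses of Lemma \ref{lem normalize}, with $\Lambda=\Lambda(h,D)$. For $f$ supported in that square, expanding $e^{it(h-P)}$ gives
\[
\|E_hf\|_{L^{p_0}(S_R)}\le\sum_{j\ge0}\frac{R^j}{j!}\bigl\|E_P\bigl((h-P)^jf\bigr)\bigr\|_{L^{p_0}(S_R)}\lesssim_h\cA(R)\|f\|_*.
\]
Summing over the squares and taking $D$ large, we get $\|E_hf\|_{L^{p_0}(S_R)}\lesssim_{h,\eps}R^\eps\|f\|_*$ for all $\eps>0$.

Let $\frac{11}4<q_0\le p_0$ and $\|f\|_{q_0}=1$. The part of $f$ where $|f|\le1$ has $\|\cdot\|_*\lesssim1$. For $j\ge1$, the part where $2^{j-1}<|f|\le2^j$ has $\|\cdot\|_*\lesssim2^{j(1-4q_0/11)}$, which is summable. So Lemma \ref{lem removal} applies, and $E_h:L^{q_0}\to L^{p_1}$ for all $p_1>p_0$. For $p>p_1$, interpolation with the $L^1\to L^\infty$ bound gives $E_h:L^{\tilde q}\to L^p$ with $\tilde q'=pq_0'/p_1$. As $(p_1,q_0)\to(\frac{22}7,\frac{11}4)$ we have $\tilde q'\to\frac p2$. Thus we can arrange $\tilde q<q$, and H\"older's inequality finishes the proof.
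\end{proof}

\section{Bad lines and transversality}\label{sec geometry}

From now on $h\in\cH$, and we write $H=\nabla^2h$ and $E=E_h$. Any average $\bar H$ of values of $H$ on $3\Omega$ satisfies
\begin{equation}\label{eq hessian}
\tfrac9{10}|u|\le|\bar Hu|\le\tfrac{11}{10}|u|,\qquad u\in\R^2.
\end{equation}
In particular $|\nabla h(\xi)-\nabla h(\xi')|\sim|\xi-\xi'|$ on $3\Omega$. Put
\[
v=v(\xi,\xi')=\bigl(\nabla h(\xi)-\nabla h(\xi')\bigr)^\perp,\qquad
\kappa(\xi,\xi')=|v\cdot H(\xi)v|.
\]
The vector $v$ is parallel to the projection of the line in which the tangent planes over $\xi$ and $\xi'$ meet.

\begin{definition}
Two points $\xi,\xi'\in2\Omega$ form an \emph{$\iota$-good pair} if $\kappa(\xi,\xi')\ge\iota$ and $\kappa(\xi',\xi)\ge\iota$. A line $\ell$ that meets $\Omega$, with unit direction $e$, is \emph{$\rho$-bad} if $|\partial_e^2h|\le\rho$ on $\ell\cap2\Omega$.
\end{definition}

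\begin{lemma}\label{lem exact}
Let $N=4D^2+5$. Among any $N$ distinct points of $\Omega$, either two satisfy $\kappa(\xi,\xi')\kappa(\xi',\xi)\neq0$, or two lie on a line along which $h$ is affine.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails. Then one of the points, $\xi_0$, has $\kappa(\xi_0,\xi)=0$ for at least $2D^2+2$ other points $\xi$. The form $H(\xi_0)$ has two null directions, so for at least $D^2+1$ of these points $v(\xi_0,\xi)$ is parallel to the same unit vector $e$. These points are zeros of the polynomial $P=\partial_eh-\partial_eh(\xi_0)$. For any two of them, $v(\xi,\xi')$ is a nonzero multiple of $e$, so $\partial_e^2h$ vanishes at one of the two. Hence $P=\partial_eP=0$ at $D^2$ or more of our points.

Since $\deg P<D$, we can write $P=P_0P_1$, where $P_0$ is irreducible over $\R$ and vanishes at more than $D\deg P_0$ of these points. At such a point $P_1\nabla P_0=\nabla P=He\ne0$ and $P_1\partial_eP_0=\partial_eP=0$, so $\partial_eP_0=0$. By B\'ezout's theorem $P_0$ divides $\partial_eP_0$, and therefore $\partial_eP_0\equiv0$. Thus $P_0$ is an irreducible polynomial in the single variable $\xi\cdot e^\perp$. It has a real zero, so its zero set is one line parallel to $e$. This line contains at least two of our points, and $\partial_eh$ is constant on it.
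\end{proof}

\begin{prop}\label{prop cover}
There is an integer $A_0=A_0(D)$ with the following property. For each $0<\rho<\frac1{10}$ there is $\iota=\iota(D,\rho)>0$ such that every $h\in\cH$ admits a finite family $\cN$ of subsets of $\Omega$ satisfying:
\begin{enumerate}
\item each member of $\cN$ lies within $3\rho$ of a point or of a $\rho$-bad line;
\item each point lies in at most $A_0$ members of $\cN$;
\item each subset of $\Omega$ that contains no $\iota$-good pair is covered by $A_0$ members of $\cN$.
\end{enumerate}
\end{prop}

\begin{proof}
Write lines as $\{\xi\cdot e^\perp=b\}$ with $|e|=1$, and choose a maximal $\rho$-separated set of parameters $(e,b)$ of $\rho$-bad lines. Let $\cN$ consist of the corresponding strips $\{|\xi\cdot e^\perp-b|\le3\rho\}$ and of the discs of radius $2\rho$ centered on $\rho\Z^2$, all intersected with $\Omega$. Then (1) holds. If $\xi$ lies in the strip $(e,b)$, then $|e\cdot H(\xi)e|\lesssim\rho$. So $e$ is within $O(\rho)$ of a null direction of $H(\xi)$, and $b=\xi\cdot e^\perp+O(\rho)$. This leaves $O(1)$ strips and proves (2).

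Call two points \emph{independent} if no member of $\cN$ contains both. Independent points are $\rho$-separated and do not lie on a common $\rho$-bad line. We claim that, for some $\iota(D,\rho)>0$, any $N$ pairwise independent points include an $\iota$-good pair. If not, take counterexamples with $\iota\to0$, and pass to a subsequence along which the phases and the points converge. The limit points are distinct, and the first alternative of Lemma \ref{lem exact} fails for them. So two of them lie on a line along which the limit phase is affine. The lines through the corresponding points of the sequence are then eventually $\rho$-bad, a contradiction.

If $\Sigma\subset\Omega$ contains no $\iota$-good pair, then a maximal pairwise independent subset of $\Sigma$ has fewer than $N$ points. The members of $\cN$ containing these points cover $\Sigma$. By (2) there are $O(1)$ of them, which proves (3).
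\end{proof}

\section{Weighted bilinear refined decoupling}\label{sec decoupling}

Let $r\ge2$ and $\Theta=r^{-1/2}\Z^2\cap2\Omega$. Let $\Theta_1,\Theta_2\subset\Theta$ be such that every pair in $\Theta_1\times\Theta_2$ is $\iota$-good. For each $\theta\in\Theta_1\cup\Theta_2$, let $F_\theta$ be a Schwartz function on $\R^3$ with Fourier support in
\begin{equation}\label{eq support}
\{(\xi,\xi_3):|\xi-\theta|\le2r^{-1/2},\ |\xi_3-h(\xi)|\le r^{-1}\},
\end{equation}
and let $g_\theta$ be a positive function such that, for all $(x,t),(y,u)\in\R^2\times\R$,
\begin{equation}\label{eq moderate}
g_\theta(x+y,t+u)\le\bigl(1+r^{-1/2}|y+u\nabla h(\theta)|\bigr)^3g_\theta(x,t).
\end{equation}
For nonempty $s,s'\subset\Theta_1\cup\Theta_2$, write $F_s=\sum_{\theta\in s}F_\theta$ and $g_s=\sum_{\theta\in s}g_\theta$, and set
\[
\Phi(s,s')=\int_{\R^3}\frac{|F_sF_{s'}|^2}{g_{s\cup s'}},\qquad
a(s)=\sum_{\theta\in s}\int_{\R^3}\frac{|F_\theta|^4}{g_\theta}.
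\]

\begin{theorem}\label{thm decoupling}
For every $\eps>0$ we have $\Phi(\Theta_1,\Theta_2)\lesssim_{\iota,\eps}r^\eps a(\Theta_1\cup\Theta_2)$.
\end{theorem}

In the application, $g_\theta$ is a smoothed sum of squares of wave packets. Then $g_{\Theta_1\cup\Theta_2}$ plays the role of the tube multiplicity in the usual form of refined decoupling.

Two applications of Cauchy--Schwarz give the trivial bound
\begin{equation}\label{eq few}
\Phi(s,s')\le\bigl(\#(s\cup s')\bigr)^2a(s\cup s').
\end{equation}
So we may assume that $r$ is large. Fix an integer $n\ge3$ and put
\[
\delta=r^{-1/n},\qquad\lambda_0=\delta^{-1}r^{-1/2}.
\]

\begin{definition}
Let $e$ be a unit vector and $0<\gamma\le1$. We call $(s,s')$ an \emph{$(e,\lambda,\gamma)$-pair} if $\dist(s,s')\ge\lambda$ and $s\cup s'$ lies in a $4\lambda\times2\gamma\lambda$ rectangle with long side parallel to $e$. We call $(s,s')$ \emph{small} if $\diam(s\cup s')\le5\lambda_0$.
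\end{definition}

\begin{lemma}\label{lem whitney}
Given $s\subset\Theta$, a unit vector $e$ and $0<\gamma\le1$, there is a family $\cW(s;e,\gamma)$ of pairs $(\sigma,\sigma')$ of nonempty subsets of $s$ such that:
\begin{enumerate}
\item the products $\sigma\times\sigma'$ are disjoint, and they cover all $(\theta,\theta')\in s\times s$ for which $d=\theta-\theta'$ satisfies $|d\cdot e^\perp|\le\frac\gamma5(|d\cdot e|+\lambda_0)$;
\item each $(\sigma,\sigma')$ is small or is an $(e,\lambda,\gamma)$-pair with $\lambda\ge\lambda_0$;
\item each $\theta$ lies in $\sigma\cup\sigma'$ for $O(\log r)$ of the pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $(\xi\cdot e,\xi\cdot e^\perp)$ and half-open dyadic intervals of lengths $\lambda=2^j\lambda_0$, $j\ge0$. Call two intervals of the same length neighbors if they are equal or adjacent. The Whitney decomposition partitions $\R\times\R$ into squares $I\times I'$ of two kinds. Either $I,I'$ are not neighbors but their parents are, or $I,I'$ are neighbors of length $\lambda_0$. In both cases $I\cup I'$ lies in an interval of length $4\lambda$, where $\lambda=|I|$.

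For each such square, and all neighbors $J,J'$ in the grid of intervals of length $\gamma\lambda$, take $\sigma=s\cap(I\times J)$ and $\sigma'=s\cap(I'\times J')$ if both are nonempty. Disjointness and (2) are clear. Property (3) holds because $O(\log r)$ values of $\lambda$ occur. If $(\theta,\theta')$ is as in (1) and its first coordinates lie in $I\times I'$, then $|d\cdot e^\perp|\le\gamma\lambda$. So its second coordinates lie in neighbors $J,J'$.
\end{proof}

The next lemma is the step that we iterate.

\begin{lemma}\label{lem step}
There is a constant $C_0$ with the following property. Let $e$ be a unit vector, $\lambda\ge\lambda_0$ and $\delta\le\gamma\le1/C_0$. Suppose that $\dist(s,s')\ge\lambda$, $\diam(s\cup s')\le5\lambda$, and
\begin{equation}\label{eq direction}
|e\cdot(\nabla h(\xi)-\nabla h(\xi'))|\le\gamma\lambda\qquad\text{for }\xi\in\conv s,\ \xi'\in\conv s'.
\end{equation}
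Then, with $\cW=\cW(s;e,C_0\gamma)$ and $\cW'=\cW(s';e,C_0\gamma)$,
\[
\Phi(s,s')\lesssim\log r\sum_{(\sigma,\sigma')\in\cW\cup\cW'}\Phi(\sigma,\sigma').
\]
\end{lemma}

\begin{proof}
We first replace the weight by one with small Fourier support. Fix $\theta_0\in s$ and define
\[
U(y,u)=r^{-1/2}\bigl(y+u\nabla h(\theta_0),\ \lambda u\bigr).
\]
By \eqref{eq moderate}, translation by $(y,u)$ changes $1/g_{s\cup s'}$ by a factor $O((1+|U(y,u)|)^3)$ in either direction. Take a Schwartz function $\psi\ge0$ of integral $1$ with Fourier support in the unit ball. Let $\Psi$ be the convolution of $1/g_{s\cup s'}$ with $|\det U|\,\psi\circ U$. Then $\Psi\sim1/g_{s\cup s'}$ pointwise, and $\widehat\Psi$ is supported where
\[
|\xi|\le r^{-1/2},\qquad|\xi_3-\nabla h(\theta_0)\cdot\xi|\le\lambda r^{-1/2}.
\]

Expand $\int|F_sF_{s'}|^2\Psi$ as the sum of the terms
\[
\int F_{\theta_1}\overline{F_{\theta_2}}\,\overline{F_{\theta_3}}F_{\theta_4}\Psi,\qquad\theta_1,\theta_2\in s,\quad\theta_3,\theta_4\in s',
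\]
and consider a nonzero term. Put $d=\theta_1-\theta_2$ and $h_0(\xi)=h(\xi)-\nabla h(\theta_0)\cdot\xi$, so that $|\nabla h_0|\lesssim\lambda$ within distance $O(\lambda)$ of $\theta_0$. On the Fourier support of $F_{\theta_j}$ we have $\xi_3-\nabla h(\theta_0)\cdot\xi=h_0(\theta_j)+O(\lambda r^{-1/2})$. Therefore
\[
\theta_3-\theta_4=d+O(r^{-1/2}),\qquad
h_0(\theta_1)-h_0(\theta_2)-h_0(\theta_3)+h_0(\theta_4)=O(\lambda r^{-1/2}).
\]
Replacing $\theta_3$ by $\theta_4+d$ in the second relation, we obtain
\[
|z\cdot d|\lesssim\lambda r^{-1/2},\qquad\text{where }
z=\int_0^1\bigl(\nabla h(\theta_2+ud)-\nabla h(\theta_4+ud)\bigr)\,du.
\]
By \eqref{eq hessian}, $|z|\ge\frac9{10}\lambda$. By \eqref{eq direction} and $r^{-1/2}=\delta\lambda_0\le\gamma\lambda$, we have $|z\cdot e|\lesssim\gamma\lambda$. So $|z\cdot e^\perp|\ge\lambda/2$ if $C_0$ is large, and
\[
|d\cdot e^\perp|\lesssim\gamma|d\cdot e|+r^{-1/2}\le\gamma(|d\cdot e|+\lambda_0).
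\]
The same bound follows for $\theta_3-\theta_4$. Thus, for large $C_0$, the pair $(\theta_1,\theta_2)$ is covered by $\cW$ and $(\theta_3,\theta_4)$ is covered by $\cW'$.

Let $V=\sum_{\cW}F_\sigma\overline{F_{\sigma'}}$ and $V'=\sum_{\cW'}F_\sigma\overline{F_{\sigma'}}$. Each nonzero term occurs exactly once in the expansion of $\int V\overline{V'}\Psi$. Hence
\[
\Phi(s,s')\sim\int|F_sF_{s'}|^2\Psi=\int V\overline{V'}\Psi\lesssim\int\frac{|V|^2}{g_s}+\int\frac{|V'|^2}{g_{s'}}.
\]
By Cauchy--Schwarz and Lemma \ref{lem whitney}(3),
\[
|V|^2\le\Bigl(\sum_{\cW}g_{\sigma\cup\sigma'}\Bigr)\sum_{\cW}\frac{|F_\sigma F_{\sigma'}|^2}{g_{\sigma\cup\sigma'}}
\lesssim(\log r)\,g_s\sum_{\cW}\frac{|F_\sigma F_{\sigma'}|^2}{g_{\sigma\cup\sigma'}}.
\]
The same holds for $V'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm decoupling}]
Constants here may depend on $\iota$ and $n$. Split each $\Theta_j$ into $O(\delta^{-2})$ sets of diameter at most $\delta$. Removing indices only decreases $g$. So, at the cost of a factor $O(\delta^{-6})$, we may assume that $\diam\Theta_j\le\delta$.

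Fix points $\bar\theta_j\in\Theta_j$, and let $e_1$ be the unit vector in the direction $v(\bar\theta_1,\bar\theta_2)$. Since the pair is good, $\dist(\Theta_1,\Theta_2)\sim1$ and $|e_1\cdot H(\bar\theta_j)e_1|\gtrsim1$ for $j=1,2$. Lemma \ref{lem step} applies to $(\Theta_1,\Theta_2)$ with $e=e_1$, $\lambda=\dist(\Theta_1,\Theta_2)$ and $\gamma\sim\delta$. Each resulting pair lies inside $\Theta_1$ or inside $\Theta_2$. By symmetry it is enough to study pairs inside $\Theta_1$.

Let $H_1=H(\bar\theta_1)$, and let $e_2$ be a unit vector with $e_2\cdot H_1e_1=0$. Then also $e_1\cdot H_1e_2=0$. Moreover $|e_1\cdot e_2^\perp|=|e_1\cdot H_1e_1|/|H_1e_1|\gtrsim1$, so
\begin{equation}\label{eq basis}
|d|\lesssim|d\cdot e_1^\perp|+|d\cdot e_2^\perp|,\qquad d\in\R^2.
\end{equation}
Let $\gamma_k=C_1^k\delta$, where $C_1=C_1(D,\iota)$ is large. For $1\le k\le n$, let $B_k$ be the least nonnegative constant such that $\Phi(s,s')\le B_k\,a(s\cup s')$ for all $(e,\lambda,\gamma_k)$-pairs in $\Theta_1$ with
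\[
e\in\{e_1,e_2\},\qquad\lambda_0\le\lambda\le\delta^{k/2}.
\]
Since $\delta^{n/2}<\lambda_0$, we have $B_n=0$. We claim that
\begin{equation}\label{eq recursion}
B_k\lesssim(\log r)^2(B_{k+1}+\delta^{-4}),\qquad1\le k<n.
\end{equation}

Take a pair $(s,s')$ as in the definition of $B_k$, and let $e'$ be the other of the two directions. For $\xi\in\conv s$ and $\xi'\in\conv s'$,
\[
\nabla h(\xi)-\nabla h(\xi')=H_1(\xi-\xi')+O(\delta\lambda)=bH_1e+O(\gamma_k\lambda)
\]
for some $b\in\R$. As $e'\cdot H_1e=0$, condition \eqref{eq direction} holds for $e'$ with $\gamma\sim\gamma_k$. So each pair $(\sigma,\sigma')$ produced by Lemma \ref{lem step} is small or is an $(e',\lambda',\gamma_{k+1})$-pair with $\lambda'\ge\lambda_0$.

For a small pair, $\sigma\cup\sigma'$ has $O(\delta^{-2})$ elements, and \eqref{eq few} gives $\Phi(\sigma,\sigma')\lesssim\delta^{-4}a(\sigma\cup\sigma')$. Otherwise, take $d\in\sigma-\sigma'$. Both $\sigma$ and $\sigma'$ lie in the rectangle containing $s\cup s'$, so \eqref{eq basis} gives
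\[
\lambda'\le|d|\lesssim\gamma_{k+1}\lambda'+\gamma_k\lambda.
\]
For large $r$ this forces $\lambda'\le\delta^{1/2}\lambda$, and hence $\Phi(\sigma,\sigma')\le B_{k+1}a(\sigma\cup\sigma')$. Finally, $\sum a(\sigma\cup\sigma')\lesssim(\log r)\,a(s\cup s')$ by Lemma \ref{lem whitney}(3). This proves \eqref{eq recursion}.

Iteration gives $B_1\lesssim(\log r)^{2n-2}\delta^{-4}$. The pairs produced by the first application of Lemma \ref{lem step} have diameter at most $\delta$, so they are small or are controlled by $B_1$. The total constant is therefore $O((\log r)^{2n}\delta^{-10})$. Take $n>10/\eps$.
\end{proof}

\section{Restriction estimates}\label{sec restriction}

Fix an integer $n\ge3$, and let $L$ be a large power of $4$. We work at the scales $r=L^k$ with $2\le k\le n$. In the first three subsections, implicit constants may depend on $n$.

\subsection{Wave packets and incidence geometry}

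For $\theta\in\Theta=r^{-1/2}\Z^2\cap2\Omega$, let $\square_\theta$ be the square of side $r^{-1/2}$ centered at $\theta$. Fix $\chi\in C_c^\infty((-1,1)^2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^2$. For $T=(\theta,\nu)$ with $\nu\in\pi r^{1/2}\Z^2$, put
\[
\varphi_T(\xi)=r^{1/2}e^{-i\nu\cdot\xi}\chi\bigl(r^{1/2}(\xi-\theta)\bigr).
\]
Let $f\in L^2$ be supported in $\frac32\Omega$. Expanding each $f\mathbf 1_{\square_\theta}$ in a Fourier series on $2\square_\theta$, we get
\begin{equation}\label{eq packets}
f=\sum_Tc_T\varphi_T,\qquad4\sum_\nu|c_{\theta,\nu}|^2=\|f\|_{L^2(\square_\theta)}^2.
\end{equation}
Parseval's identity and integration by parts give
\begin{gather}
\Bigl\|\sum_\nu b_\nu\varphi_{\theta,\nu}\Bigr\|_2^2\le4\sum_\nu|b_\nu|^2\qquad\text{for any coefficients }b_\nu,\label{eq bessel}\\
|E\varphi_T(x,t)|\lesssim r^{-1/2}(1+|t|/r)^3\chi_T(x,t),\label{eq decay}
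\end{gather}
where $\chi_T(x,t)=(1+r^{-1/2}|x-\nu+t\nabla h(\theta)|)^{-3}$.

Divide $[0,r)$ into $L$ intervals $I$ of length $r/L$, and put $S_I=\R^2\times I$. A \emph{cube} $Q$ will mean a half-open cube of the grid $r^{1/2}\Z^3$ that lies in some $S_I$; we denote this interval by $I(Q)$. We write $Q\in T$ if $Q$ meets the line $x=\nu-t\nabla h(\theta)$. Thus $T$ is also a tube made of $O(r^{1/2})$ cubes. Tubes with different $\theta$ have directions separated by $\gtrsim r^{-1/2}$.

Our incidence input is the three-dimensional, direction-separated case of \cite[Lemma 4.1]{GWX}, which sharpens the hairbrush estimate of \cite{WW}.

\begin{lemma}[\cite{WW,GWX}]\label{lem hairbrush}
Let $0<\eps_2<\eps_1<1$ and $\eps>0$. Let $\mathbb T$ be a family of $\delta$-tubes in the unit ball of $\R^3$ with $\delta$-separated directions. For each $T\in\mathbb T$, let $Y(T)\subset T$ be a union of $\delta$-balls such that $|Y(T)|\ge\lambda|T|$ and $|Y(T)\cap J|\le\delta^{\eps_2}|Y(T)|$ for every segment $J$ of $T$ of length $\delta^{\eps_1}$. Then
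\[
\Bigl|\bigcup_{T\in\mathbb T}Y(T)\Bigr|\gtrsim_{\eps,\eps_1,\eps_2}\delta^{\eps+C\eps_1}\lambda^{7/4}\delta^2(\#\mathbb T)^{3/4}.
\]
\end{lemma}

We deduce that deleting a few segments from each tube leaves a family with a good $\ell^{7/3}$ bound.

\begin{lemma}\label{lem twoends}
Let $3\le k\le n$. Let $w_T\ge0$ be finitely supported weights, and put $W=\sum_Tw_T$ and $W_0=\max_\theta\sum_\nu w_{\theta,\nu}$. One can assign to each tube $T$ a set $\cI(T)$ of $O(L^{2/n})$ intervals so that the function
\[
G(Q)=\sum_{T:\ Q\in T,\ I(Q)\notin\cI(T)}w_T
\]
satisfies $\|G\|_{\ell^{7/3}}\lesssim L^Cr^{3/14}W^{4/7}W_0^{3/7}$.
\end{lemma}

\begin{proof}
Let $\beta=\lceil L^{1/n}\rceil$, and let $X$ be a finite set of cubes. For each $T$ and $I$, count the cubes $Q\in X$ with $Q\in T$ and $I(Q)=I$. Choose $\beta$ intervals with the largest counts, call them \emph{heavy} for $T$ and $X$, and let $m_T$ be the least of these $\beta$ counts. We first show that
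\begin{equation}\label{eq light}
L\sum_Tw_Tm_T\le\Lambda(\#X)^{4/7}\qquad\text{for some }\Lambda\sim L^Cr^{3/14}W^{4/7}W_0^{3/7}
\end{equation}
independent of $X$.

For an integer $m\ge1$, let $N_m$ be the number of $\theta$ for which some $T=(\theta,\nu)$ has $m_T\ge m$. Select one such tube for each of these $\theta$, and shade exactly $m$ cubes of $X$ in each of its heavy intervals. The shading has density $\gtrsim mr^{-1/2}$, and any segment of length $O(r/L)$ contains a fraction $O(1/\beta)$ of it. After scaling by a factor $\sim1/r$, Lemma \ref{lem hairbrush} applies with $\delta\sim r^{-1/2}$, $\eps=\eps_1=2/k$ and $\eps_2=1/(nk)$. It gives
\[
\#X\gtrsim L^{-C}r^{-3/8}m^{7/4}N_m^{3/4}.
\]
To be precise, we group the selected tubes by the $r$-square that contains $\nu$, and apply the lemma to a $\delta$-separated fixed proportion of each group. The groups occupy boundedly overlapping balls and $u\mapsto u^{3/4}$ is subadditive, so the bounds add up. It follows that
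\[
\sum_{T:\,m_T\ge m}w_T\le\min(W,W_0N_m)\le W^{4/7}(W_0N_m)^{3/7}
\lesssim\frac{L^Cr^{3/14}}{m}W^{4/7}W_0^{3/7}(\#X)^{4/7}.
\]
Summing over $1\le m\lesssim r^{1/2}$ proves \eqref{eq light}.

We may assume $W>0$. Start with all $\cI(T)$ empty, and consider the levels $\mu=2^{-j}W$ with $0\le j\le\log_2r$. If for some level the set $X=\{G>\mu\}$ has $\#X>(2\Lambda/\mu)^{7/3}$, add to each $\cI(T)$ the heavy intervals for $T$ and $X$. By \eqref{eq light}, the new function $G$ satisfies
\[
\sum_{Q\in X}G(Q)\le L\sum_Tw_Tm_T\le\Lambda(\#X)^{4/7}<\tfrac12\mu\,\#X.
\]
So $\#\{G>\mu\}$ has been at least halved. Repeat this as long as possible. The function $G$ never increases, and $\sum_QG(Q)\lesssim r^{1/2}W$, so at the start $\#\{G>\mu\}\lesssim r^{3/2}$. Each level is therefore used $O(\log r)$ times, and at the end $\#\cI(T)\lesssim\beta(\log r)^2\lesssim L^{2/n}$.

When the process stops, $\#\{G>\mu\}\le(2\Lambda/\mu)^{7/3}$ for every level. Since $G\le W$,
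\[
\sum_QG(Q)^{7/3}\lesssim\Lambda^{7/3}\log r+(W/r)^{4/3}r^{1/2}W.
\]
The last term is $O(\Lambda^{7/3})$ because $W\lesssim rW_0$.
\end{proof}

\subsection{The broad--narrow reduction}

Fix $0<\rho<\frac1{10}$, and take $A_0$, $\iota$ and $\cN$ from Proposition \ref{prop cover}. Partition $\Omega$ into squares $\tau$ of side $1/K$. Call $(\tau_1,\tau_2)$ \emph{good} if the centers form an $\iota$-good pair. Since $\kappa$ is Lipschitz uniformly in $h\in\cH$, we can choose the integer $K=K(D,\rho)\ge1/\rho$ so that, for good $(\tau_1,\tau_2)$, every pair in $3\tau_1\times3\tau_2$ is $\frac\iota2$-good.

For $\omega\subset\Omega$, write $\tau\in\omega$ if the center of $\tau$ lies in $\omega$. Put $f_\tau=f\mathbf 1_\tau$ and $f_\omega=\sum_{\tau\in\omega}f_\tau$. Let $\cN^*$ be the family of nonempty intersections of one or more members of $\cN$. Each point lies in at most $2^{A_0}$ members of $\cN^*$.

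\begin{definition}
For functions $F^\tau$ on $\R^3$ and an integer $A\ge1$, define pointwise
\[
\Br_A\{F^\tau\}=\min_{\omega_1,\dots,\omega_A\in\cN}\ \max_{\tau\notin\omega_1\cup\dots\cup\omega_A}|F^\tau|,
\]
with the convention $\max\varnothing=0$.
\end{definition}

\begin{lemma}\label{lem broad}
The following inequalities hold pointwise:
\begin{gather}
\Br_{A+A'}\{F^\tau+\tilde F^\tau\}\le\Br_A\{F^\tau\}+\Br_{A'}\{\tilde F^\tau\},\label{eq triangle}\\
\Br_{A_0}\{F^\tau\}\le\max_{(\tau_1,\tau_2)\text{ good}}\min(|F^{\tau_1}|,|F^{\tau_2}|),\label{eq bilinear}\\
|Ef|\le2^A\max_{\omega\in\cN^*}|Ef_\omega|+4K^2\Br_A\{Ef_\tau\}.\label{eq bn}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq triangle}, use the two minimizing lists together. For \eqref{eq bilinear}, the squares for which $|F^\tau|$ exceeds the right side include no good pair, so $A_0$ members of $\cN$ cover their centers. For \eqref{eq bn}, let $\omega$ be the union of a minimizing list. The squares $\tau\notin\omega$ contribute at most the last term. By inclusion--exclusion, $f_\omega$ is a signed sum of fewer than $2^A$ functions $f_{\omega'}$ with $\omega'\in\cN^*$.
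\end{proof}

\subsection{The broad estimate}

\begin{prop}\label{prop broad}
For $R\ge1$ and bounded $f$ supported in $\Omega$,
\[
\|\Br_{nA_0}\{Ef_\tau\}\|_{L^{p_0}(S_R)}\lesssim_{n,\rho}R^{C/n}\|f\|_*.
\]
\end{prop}

\begin{proof}
Constants here may depend on $n$ and $\rho$. By \eqref{eq trivial} we may assume that $R$ is large, and after enlarging it, that $R=L^n$. For $r=L^k$, consider tuples $\mathbf f=(f^\tau)$ in which $f^\tau\in L^2$ is supported in the $r^{-1/2}$-neighborhood of $\tau$. Put
\[
\|\mathbf f\|^2=\sum_\tau\|f^\tau\|_2^2,\qquad
M_r(\mathbf f)=r\max_\theta\sum_\tau\|f^\tau\|_{L^2(\square_\theta)}^2.
\]
We prove by induction on $2\le k\le n$ that, for a large absolute constant $C_*$,
\begin{equation}\label{eq induction}
\int_{S_r}\bigl(\Br_{kA_0}\{Ef^\tau\}\bigr)^{p_0}\lesssim L^{C_*+3k/n}\|\mathbf f\|^{16/7}M_r(\mathbf f)^{3/7}.
\end{equation}
The case $k=n$, $f^\tau=f_\tau$ gives the proposition, since then $M_r(\mathbf f)\le\|f\|_\infty^2$. The case $k=2$ follows from \eqref{eq trivial} and $\|\mathbf f\|^2\lesssim M_r(\mathbf f)$.

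Let $k\ge3$. Expand $f^\tau=\sum_Tc_T^\tau\varphi_T$ as in \eqref{eq packets}; only points $\theta$ within $2r^{-1/2}$ of $\tau$ occur. Put $w_T=\sum_\tau|c_T^\tau|^2$. In the notation of Lemma \ref{lem twoends}, $4W=\|\mathbf f\|^2$ and $4rW_0=M_r(\mathbf f)$. We will bound the integral in terms of $W$ and $W_0$, so by Fatou's lemma we may assume that the expansions are finite. Take the sets $\cI(T)$ from that lemma, and for each $I$ write
\[
f_I^\tau=\sum_{T:\,I\in\cI(T)}c_T^\tau\varphi_T,\qquad
\tilde f_I^\tau=\sum_{T:\,I\notin\cI(T)}c_T^\tau\varphi_T.
\]
By \eqref{eq triangle}, it suffices to estimate $\Br_{(k-1)A_0}\{Ef_I^\tau\}$ and $\Br_{A_0}\{E\tilde f_I^\tau\}$ on $S_I$ and to sum over $I$.

\medskip
\noindent\textbf{Step 1: The deleted segments.}
The function $f_I^\tau$ is supported within $4r^{-1/2}\le(r/L)^{-1/2}$ of $\tau$. A square of side $(r/L)^{-1/2}$ meets $O(L)$ of the squares $2\square_\theta$. So \eqref{eq bessel} gives, for $\mathbf f_I=(f_I^\tau)$,
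\[
M_{r/L}(\mathbf f_I)\lesssim rW_0,\qquad\sum_I\|\mathbf f_I\|^2\lesssim\sum_Tw_T\,\#\cI(T)\lesssim L^{2/n}W.
\]
Apply the induction hypothesis on each $S_I$. Since $\sum_I\|\mathbf f_I\|^{16/7}\le(\sum_I\|\mathbf f_I\|^2)^{8/7}$ and $\frac{16}7<3$, we obtain
\[
\sum_I\int_{S_I}\bigl(\Br_{(k-1)A_0}\{Ef_I^\tau\}\bigr)^{p_0}\lesssim L^{C_*+3k/n}W^{8/7}(rW_0)^{3/7}.
\]

\medskip
\noindent\textbf{Step 2: The remaining segments.}
There are $L$ intervals and $O(1)$ good pairs. By \eqref{eq bilinear}, it remains to show that for each $I$ and each good $(\tau_1,\tau_2)$,
\begin{equation}\label{eq goal}
\int_{S_I}\min\bigl(|E\tilde f_I^{\tau_1}|,|E\tilde f_I^{\tau_2}|\bigr)^{p_0}\lesssim L^CW^{8/7}(rW_0)^{3/7}.
\end{equation}
Let $\Theta_j$ be the set of $\theta$ that carry a nonzero coefficient in $\tilde f_I^{\tau_j}$; we may assume it is nonempty. As $\Theta_j\subset3\tau_j$, every pair in $\Theta_1\times\Theta_2$ is $\frac\iota2$-good, and in particular the two sets are disjoint. Take a Schwartz function $\phi$ with $|\phi|\ge1$ on $[0,1]$ and Fourier support in $[-1,1]$. For $\theta\in\Theta_j$, put
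\[
F_\theta=\phi(t/r)\sum_Tc_T^{\tau_j}E\varphi_T,\qquad g_\theta=r^{-1}\sum_Tw_T\chi_T,
\]
where both sums run over $T=(\theta,\nu)$ with $I\notin\cI(T)$. Then \eqref{eq support} and \eqref{eq moderate} hold. Since $\sum_\nu\chi_{\theta,\nu}\lesssim1$, Cauchy--Schwarz and \eqref{eq decay} give $|F_\theta|^2\lesssim g_\theta$ on $\R^3$. Write $g=g_{\Theta_1\cup\Theta_2}$ and $F_j=F_{\Theta_j}=\phi(t/r)E\tilde f_I^{\tau_j}$. We need three estimates.

First, Theorem \ref{thm decoupling} with $\eps=1/n$, Plancherel's theorem and \eqref{eq bessel} give
\begin{equation}\label{eq L4}
\int\frac{|F_1F_2|^2}{g}\lesssim L\sum_\theta\|F_\theta\|_2^2\lesssim LrW.
\end{equation}

Second, for a cube $Q$, let $\psi_Q$ be a Schwartz function adapted to $Q$, with $|\psi_Q|\ge1$ on $Q$ and Fourier support in $B(0,r^{-1/2})$. The functions $F_\theta\psi_Q$ have boundedly overlapping Fourier supports. Using this and then \eqref{eq moderate}, we get
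\[
\int_Q|F_1|^2\lesssim\sum_{\theta\in\Theta_1}\int|F_\theta\psi_Q|^2\lesssim\int g|\psi_Q|^2\lesssim\int_Qg.
\]
Since $g$ is comparable to a constant on each cube, it follows that
\begin{equation}\label{eq L2}
\int_{S_I}|F_1|^2g^{4/3}\lesssim\int_{S_I}g^{7/3}.
\end{equation}

Third, let $(x,t)\in Q\subset S_I$ and $T=(\theta,\nu)$. The point $(\nu-t\nabla h(\theta),t)$ lies in a cube $Q+r^{1/2}(b,0)$ with $b\in\Z^2$. This cube belongs to $T$ and lies in $S_I$, and $\chi_T(x,t)\sim(1+|b|)^{-3}$. Hence
\[
g(x,t)\lesssim r^{-1}\sum_{b\in\Z^2}(1+|b|)^{-3}G\bigl(Q+r^{1/2}(b,0)\bigr).
\]
By Minkowski's inequality and Lemma \ref{lem twoends},
\begin{equation}\label{eq g}
\|g\|_{L^{7/3}(S_I)}\lesssim r^{-1}r^{9/14}\|G\|_{\ell^{7/3}}\lesssim L^Cr^{-1/7}W^{4/7}W_0^{3/7}.
\end{equation}

Now observe that
\[
\min(|F_1|,|F_2|)^{22/7}\le\Bigl(\frac{|F_1F_2|^2}{g}\Bigr)^{4/7}\bigl(|F_1|^2g^{4/3}\bigr)^{3/7}.
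\]
By H\"older's inequality and \eqref{eq L4}--\eqref{eq g}, the left side of \eqref{eq goal} is
\[
\lesssim(LrW)^{4/7}\|g\|_{L^{7/3}(S_I)}\lesssim L^CW^{8/7}(rW_0)^{3/7}.
\]
This proves \eqref{eq goal} and closes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm local}}

We claim that for every $\omega\in\cN^*$,
\begin{equation}\label{eq narrow}
\|Ef_\omega\|_{L^{p_0}(S_R)}\lesssim_D\cA(\rho R)\|f_\omega\|_*,
\end{equation}
with a constant independent of $\rho$. The function $f_\omega$ is supported within $O(\rho)$ of a point $\xi_0\in\Omega$, or of a $\rho$-bad line $\xi_0+\R e$ with $\xi_0\in\Omega$. We use \eqref{eq rescale} with $M\zeta=\rho\zeta$ in the first case and $M\zeta=\zeta_1e+\rho\zeta_2e^\perp$ in the second, and with $a=|\det M|\le\rho$.

In both cases the rescaled function is supported where $|\zeta|\lesssim1$. On its support, $\det\nabla^2\tilde h(\zeta)=\det H(\xi_0+M\zeta)\le-\frac12$. The coefficients of $\tilde h$ are $O_D(1)$. This is clear in the first case. In the second, the coefficient of $\zeta_1^i\zeta_2^j$ with $j\ge1$ is $O(\rho^{j-1})$. The remaining coefficients are bounded because
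\[
|\partial_1^2\tilde h(\zeta_1,0)|=\rho^{-1}|\partial_e^2h(\xi_0+\zeta_1e)|\le1\qquad\text{for }|\zeta_1|\le1.
\]
So Lemma \ref{lem normalize} gives \eqref{eq narrow}.

The bounded overlap of $\cN^*$ implies
\[
\sum_{\omega\in\cN^*}\|f_\omega\|_*^{p_0}\le\|f\|_\infty^{6/7}\Bigl(\sum_{\omega\in\cN^*}\|f_\omega\|_2^2\Bigr)^{8/7}\lesssim_D\|f\|_*^{p_0}.
\]
Apply \eqref{eq bn} with $A=nA_0$, and bound the maximum by the $\ell^{p_0}$ norm. Together with \eqref{eq narrow} and Proposition \ref{prop broad}, this yields
\[
\cA(R)\le C_{D,n}\,\cA(\rho R)+C_{D,n,\rho}\,R^{C/n},\qquad R\ge1.
\]
Given $\eps>0$, choose $n$ with $C/n\le\eps$, and then $\rho$ with $C_{D,n}\rho^\eps\le\frac12$. Iterating until the scale drops below $1$, where $\cA\lesssim1$ by \eqref{eq trivial}, we obtain $\cA(R)\lesssim_{D,\eps}R^\eps$. This proves Theorem \ref{thm local}, and with it Theorem \ref{thm main}. \qed

\end{document}
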